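\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{11A55, 11K50, 11N13, 11D45, 28A80}
\thanks{{\it Keywords}: continued fractions, convergents, Hausdorff dimension, perfect powers, primes}

\title[]{Hausdorff dimension of sets with\\ restricted denominators of convergents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continued fractions whose partial quotients lie in a set $B$ and tend to infinity form a set of Hausdorff dimension $\tau(B)/2$, where $\tau(B)$ is the exponent of convergence. We place the restriction on the denominators of the convergents instead. We show that the set of irrational numbers all of whose denominators are $k$-th powers has Hausdorff dimension
\[\frac{1-\sqrt{1-\tau^2}}{2},\qquad \tau=\frac1k,\]
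and that the same formula holds for random sets of every exponent $\tau\in(0,1)$. For prime denominators the dimension is at least $1/3$. For an arbitrary set of primes of lower relative density $\sigma>0$ it is at least $1/(1+2e^{1/\sigma})$. Both bounds are optimal among numbers whose denominators satisfy $q_{n+1}\geq q_n^2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb I=(0,1)\setminus\mathbb Q$. For $x\in\mathbb I$ let $a_n(x)$ be the partial quotients of its continued fraction, and let $p_n(x)/q_n(x)=[a_1(x),\ldots,a_n(x)]$ be its convergents. Good \cite{Goo41} proved that the condition $a_n\to\infty$ defines a set of Hausdorff dimension $1/2$. Hirst \cite{Hir73} asked what happens when the $a_n$ must also belong to an infinite set $B\subset\mathbb N$. The answer, which he conjectured and Wang and Wu \cite{WanWu08} proved, is $\tau(B)/2$, where
\[\tau(B)=\inf\Big\{s\geq0\colon\sum_{m\in B}m^{-s}<\infty\Big\}.\]
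Takahasi \cite{Tak21} showed that this value survives the additional condition $a_n\leq f(n)$, for any $f\geq\min B$ tending to infinity. Rapid growth does lower the dimension: by {\L}uczak \cite{Luc97} and Feng et al.\ \cite{FWLT97}, the condition $a_n\geq c^{b^n}$ with $b,c>1$ gives $1/(1+b)$.

In Diophantine approximation it is usually the denominators that are restricted. The arithmetic of the sequence $q_n(x)$ was investigated by Erd\H{o}s and Mahler \cite{ErdMah39}. Erd\H{o}s \cite{Erd70} characterized the sets $S\subset\mathbb N$ which contain infinitely many $q_n(x)$ for almost every $x$. Borosh and Fraenkel \cite{BorFra72} showed that, for $\mu\geq2$, the numbers with infinitely many approximations $|x-p/q|<q^{-\mu}$, $q\in S$, form a set of dimension $(1+\tau(S))/\mu$. For $\mu>3$, Adiceam \cite{Adi13} showed that one may also forbid all but finitely many such approximations with $q\notin S$ without changing the dimension. Uniform approximation with denominators that are powers of a fixed integer was treated by Bugeaud and Liao \cite{BugLia16} and by Wang, Li and Li \cite{WLL23}.

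The counterpart of Hirst's problem for denominators concerns the set
\[D(S)=\{x\in\mathbb I\colon q_n(x)\in S\text{ for all }n\in\mathbb N\},\]
in which every convergent is restricted. Points of $D(S)$ are often easy to construct. For example, Mazumder and Sivaraman \cite{MazSiv26} use Dirichlet's theorem to find uncountably many when $S$ is the set of primes in a reduced residue class. The dimension is harder to reach. The permitted values of $a_{n+1}$ depend on all of $a_1,\ldots,a_n$ through a congruence modulo $q_n$, so the product structure behind the results on partial quotients is absent.

Our first result solves the problem for perfect powers and for random sets. Put
\[\beta(x)=\limsup_{n\to\infty}\frac{\log q_{n+1}(x)}{\log q_n(x)},\]
so that $1+\beta(x)$ is the irrationality exponent of $x$. By the {\it random set of exponent} $\tau\in(0,1)$ we mean the set which contains each $m\in\mathbb N$ independently with probability $m^{\tau-1}$.

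\begin{theorem}\label{main}
Let $k\geq2$ be an integer, let $\tau=1/k$, and let $S$ be any set with
\[\{m^k\colon m\in\mathbb N\}\subset S\subset\{m^e\colon m,e\in\mathbb N,\ e\geq k\}.\]
Then
\[\dim_H D(S)=\frac{1-\sqrt{1-\tau^2}}{2}.\]
Moreover:
\begin{itemize}
\item[(a)] for every $b\in[1,\infty)$,
\[\dim_H\{x\in D(S)\colon\beta(x)=b\}=
\begin{cases}0&\text{ if }b\leq1/\tau,\\[1mm] \dfrac{\tau b-1}{b^2-1}&\text{ if }b>1/\tau;\end{cases}\]
\item[(b)] if $f\colon\mathbb N\to[3,\infty)$ satisfies $\log\log f(n)=o(n)$, then
\[\dim_H\{x\in D(S)\colon a_n(x)\leq f(n)\text{ for all }n\in\mathbb N\}=0.\]
\end{itemize}
For each $\tau\in(0,1)$, the same conclusions hold almost surely when $S$ is the random set of exponent $\tau$.
\end{theorem}

In all these cases $\tau=\tau(S)$, and so $(1-\sqrt{1-\tau^2})/2$ takes the place of Hirst's $\tau/2$. For the squares, and for the set of all perfect powers, the dimension is $(2-\sqrt3)/4$. It is attained on numbers of irrationality exponent $3+\sqrt3$. Item (b) is the opposite of what happens in Takahasi's theorem: here any bound on $a_n$ that is slower than doubly exponential reduces the dimension to zero.

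Our second result concerns the set $\mathcal P$ of primes and its subsets. The {\it lower relative density} of $S\subset\mathcal P$ is $\liminf_{X\to\infty}\#(S\cap[1,X])/\pi(X)$. We call it the {\it relative density} if the limit exists. Put
\[D_b(S)=\{x\in D(S)\colon q_{n+1}(x)\geq q_n(x)^b\text{ for all }n\in\mathbb N\}.\]

\begin{theorem}\label{prime}
Let $b\geq2$ and $0<\sigma\leq1$.
\begin{itemize}
\item[(a)] We have $\dim_HD_b(\mathcal P)=1/(1+b)$. In particular, $\dim_HD(\mathcal P)\geq1/3$.
\item[(b)] Every $S\subset\mathcal P$ of lower relative density at least $\sigma$ satisfies
\[\dim_HD(S)\geq\dim_HD_b(S)\geq\frac{1}{1+be^{1/\sigma}}.\]
\item[(c)] There exists $S\subset\mathcal P$ of relative density $\sigma$ such that
\[\dim_HD_b(S)=\frac{1}{1+be^{1/\sigma}}.\]
\end{itemize}
\end{theorem}

By (b), every set of primes of positive lower relative density contains the whole sequence of denominators of some irrational number. No assumption on its distribution in residue classes is needed. By (a) and (c) with $\sigma=1$, deleting a set of primes of relative density zero can lower $\dim_HD_b$ from $1/(1+b)$ to $1/(1+eb)$, and by (b) it can lower it no further. Both theorems remain true, with the same proofs, if the conditions defining $D(S)$ and $D_b(S)$ are imposed only for large $n$.

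We do not determine $\dim_HD(\mathcal P)$ itself. The formula in Theorem~\ref{main} at $\tau=1$ suggests Good's value $1/2$. Our method stops at $1/3$ because it needs primes up to $X$ in progressions of modulus $q$, which we can control only for $q$ up to about $\sqrt X$.

Section~2 fixes notations, and Section~3 reduces the dimension estimates to counting. The main obstacle in Theorem~\ref{main} is that an arithmetic progression may contain many more small powers than its modulus suggests, so counting one step at a time is not enough. In Section~4 we treat many steps at once: a long run of powers of comparable size gives a rational point on a curve of large degree, and such points are scarce. Curves of this kind were used by Bombieri, Granville and Pintz \cite{BGP92} to count squares in a progression. Section~5 completes the proof of Theorem~\ref{main}. In Sections~6 and 7 we give each chain of primes a weight, the reciprocal of its last term, and follow the total weight using the large sieve. The constant $e^{1/\sigma}$ separates growth of this weight from its decay. This point of view resembles that of Ford, Konyagin and Luca \cite{FKL10} on chains of primes with $p_{n+1}\equiv1\bmod p_n$.

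\section{Notations}

For the facts in this section see \cite{Khi64}. A {\it word} is an element $\omega=(a_1,\ldots,a_n)$ of $\mathbb N^n$, $n\geq1$. Its numerators and denominators are defined by
\[p_{-1}=q_0=1,\quad p_0=q_{-1}=0,\quad p_i=a_ip_{i-1}+p_{i-2},\quad q_i=a_iq_{i-1}+q_{i-2}.\]
We write $q(\omega)=q_n$ and $r(\omega)=q_{n-1}$. These integers are coprime, and
\begin{equation}\label{mirror}
r(\omega)/q(\omega)=[a_n,\ldots,a_1].
\end{equation}
Hence at most two words share the same pair $(r(\omega),q(\omega))$, and at most $2X^2$ words satisfy $q(\omega)\leq X$.

The {\it children} of $\omega$ are the words $(a_1,\ldots,a_n,a)$, $a\in\mathbb N$. Through their last denominators $m$, they correspond bijectively to the solutions of
\[m\equiv r(\omega)\bmod q(\omega),\qquad m>q(\omega).\]
A {\it child in} $A\subset\mathbb N$ is a child with $m\in A$. The {\it weight} of a family $\mathcal W$ of words is
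\[w(\mathcal W)=\sum_{\omega\in\mathcal W}\frac1{q(\omega)}.\]

The {\it prefixes} of $x\in\mathbb I$ are the words $(a_1(x),\ldots,a_n(x))$. The {\it cylinder} $I(\omega)$ is the closure of the set of $x$ with prefix $\omega$. It is an interval, and
\begin{equation}\label{length}
\frac{1}{2q(\omega)^2}\leq|I(\omega)|\leq\frac1{q(\omega)^2}.
\end{equation}
Two cylinders have disjoint interiors unless one word extends the other. For $x\in I(a_1,\ldots,a_{n+1})$ we have
\begin{equation}\label{position}
\frac{1}{q_n(q_{n+1}+q_n)}\leq\Big|x-\frac{p_n}{q_n}\Big|\leq\frac1{q_nq_{n+1}}.
\end{equation}

We call $x\in\mathbb I$ {\it fast} if there is $M\in\mathbb N$ such that $q_1(x)\cdots q_n(x)\leq q_n(x)^M$ for all $n$. Summing a geometric series shows that $x$ is fast if, for some $\ell\in\mathbb N$ and $\epsilon>0$, we have $q_n>q_{n-\ell}^{1+\epsilon}$ for all large $n$.

Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $S$ and on fixed parameters such as $b,c,\epsilon,\eta$. They never depend on $X,q,r,n$ or $N$.

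\section{Covers by intervals and by cylinders}

Let $0<\tau\leq1$. Consider the following condition on $S\subset\mathbb N$.

\begin{itemize}
\item[(A)] For every $\epsilon>0$, uniformly in coprime $r,q\in\mathbb N$ and $X\geq q$,
\[\#\{m\in S\colon m\leq X,\ m\equiv r\bmod q\}\ll X^\epsilon\Big(1+\frac{X^\tau}{q}\Big).\]
\end{itemize}
Every set satisfies (A) with $\tau=1$. Put
\[h(b)=\frac{\max\{0,\tau b-1\}}{b-1}\quad(1<b<\infty),\qquad h(\infty)=\tau.\]
The function $h$ is continuous and non-decreasing on $(1,\infty]$.

\begin{lemma}\label{upper}
Suppose $S$ satisfies {\rm(A)}. Let $b_1\in[1,\infty)$ and $b_2\in(1,\infty]$. Then
\[\dim_H\{x\in D(S)\colon x\text{ is fast and }b_1\leq\beta(x)\leq b_2\}\leq\frac{h(b_2)}{1+b_1}.\]
\end{lemma}

\begin{proof}
Fix $M\in\mathbb N$, $\eta>0$, $0<b<b_1$ and $c>b_2$, with $c=\infty$ if $b_2=\infty$. Write $h=h(c)$. The monotonicity of the function $h$ gives $X^\tau/q\leq(X/q)^h$ for $q\leq X\leq q^c$. By (A), a word with last denominator $q$ therefore has $O(X^\eta(X/q)^h)$ children in $S\cap[1,\min\{X,q^c\}]$, for every $X\geq q$. Summing over dyadic ranges, we see that the last denominators $m$ of its children in $S\cap[1,q^c]$ satisfy
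\begin{equation}\label{contract}
\sum_m m^{-h-2\eta}\leq Cq^{-h-\eta}\leq\frac12q^{-h},
\end{equation}
provided $q$ exceeds some constant $Q$.

Fix a word $\omega_0$ of length $n_0$ with $q(\omega_0)>Q$. Let $F$ be the set of $x\in D(S)\cap I(\omega_0)$ such that $\beta(x)\geq b_1$ and
\[q_{n+1}\leq q_n^c,\qquad q_1\cdots q_n\leq q_n^M\qquad\text{for all }n\geq n_0.\]
Let $\mathcal F_n$ be the set of prefixes of length $n$ of points of $F$. By \eqref{contract}, the sum of $q_n^{-h}(q_1\cdots q_n)^{-2\eta}$ over $\mathcal F_n$ is at least halved when $n\geq n_0$ increases by one. Hence
\[\sum_{n\geq n_0}\sum_{\omega\in\mathcal F_n}q(\omega)^{-h-2M\eta}<\infty.\]
By \eqref{position}, each $x\in F$ satisfies $|x-p_n/q_n|\leq q_n^{-1-b}$ for infinitely many $n$. It follows that $\dim_HF\leq(h+2M\eta)/(1+b)$.

There are countably many $\omega_0$. So the same bound holds for the set of all $x$ in the statement that are fast with constant $M$. Now let $\eta\to0$, $b\to b_1$ and $c\to b_2$, and then take the union over $M$.
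\end{proof}

The next lemma will give lower bounds by contradiction. It says that a set of small dimension can be covered by cylinders of small total weight.

\begin{lemma}\label{cover}
Let $c,Y_0>1$. Let $K\subset\mathbb I$ be such that $q_{n+1}(x)\leq\max\{Y_0,q_n(x)^c\}$ for all $x\in K$ and $n\geq0$, and suppose $\dim_HK<1/(1+c)$. Then there is $\eta>0$ with the following property. For every $\delta>0$ there is a family $\mathcal R$ of words such that every $x\in K$ has a prefix in $\mathcal R$ and
\[\sum_{\omega\in\mathcal R}q(\omega)^{-1+\eta}\leq\delta.\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $s=(1-c\eta)/(1+c)>\dim_HK$. Cover $K$ by intervals $J$ with $0<|J|\leq Y_0^{-1-c}$ and $\sum|J|^s\leq\delta/4$.

Fix $J$ and put $Y=|J|^{-1/(1+c)}\geq Y_0$. For each $x\in J\cap K$ take its shortest prefix $\omega$ with $q(\omega)>Y$, and let $\mathcal R_J$ be the family of these words. They satisfy $q(\omega)\leq Y^c$. Their cylinders meet $J$ and have disjoint interiors, so all but at most two of them lie in $J$. By \eqref{length},
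\[w(\mathcal R_J)\leq\frac2Y+2Y^c|J|=\frac4Y,\qquad\text{and so}\qquad
\sum_{\omega\in\mathcal R_J}q(\omega)^{-1+\eta}\leq4Y^{-1+c\eta}=4|J|^s.\]
Take $\mathcal R=\bigcup_J\mathcal R_J$.
\end{proof}

\section{Runs of denominators in sparse sets}

Let $0<\tau<1$. Besides (A) we need two further conditions on $S$.

\begin{itemize}
\item[(B)] For every $\epsilon\in(0,1)$ there is $\ell\in\mathbb N$ such that the number of words $(a_1,\ldots,a_n)$, of any length $n>\ell$, with
\[q_{n-\ell},\ldots,q_n\in S,\qquad q_n\leq q_{n-\ell}^{1+\epsilon},\qquad q_n\leq X\]
is $O(X^{3\epsilon})$.
\item[(C)] For every $\epsilon\in(0,\tau)$, all large $X$, and all coprime $r,q\in S\cup\{1\}$ with $q\leq X^{\tau-\epsilon}$, there is $m\in S$ with
\[m\equiv r\bmod q,\qquad X<m\leq X+qX^{1-\tau+\epsilon}.\]
\end{itemize}

To verify (B) for powers we use the following uniform bound from the determinant method \cite[Theorem~2]{CCDN20}. An integral projective curve of degree $d$ in $\mathbb P^n_{\mathbb Q}$, $n\geq2$, has at most
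\begin{equation}\label{curve}
c(n)\,d^4H^{2/d}
\end{equation}
rational points of height at most $H$, where $c(n)$ depends only on $n$.

\begin{lemma}\label{powers}
Let $k\geq2$ and $\tau=1/k$. The set $\{m^e\colon m,e\in\mathbb N,\ e\geq k\}$ satisfies {\rm(A)} and {\rm(B)}. The set $\{m^k\colon m\in\mathbb N\}$ satisfies {\rm(C)}.
\end{lemma}

\begin{proof}
Given $\epsilon$, fix an integer $J\geq\max\{k,2/\epsilon\}$. Call an integer a {\it high power} if it equals $y^e$ with $y\in\mathbb N$ and $e>J$. There are $O(X^{1/J})$ high powers up to $X$.

For $k\leq e\leq J$ and coprime $r,q$, the congruence $y^e\equiv r\bmod q$ has at most $2e^{\nu(q)}\ll q^\epsilon$ solutions modulo $q$, where $\nu(q)$ is the number of prime divisors of $q$. Each solution class contains at most $1+X^\tau/q$ positive integers $y\leq X^{1/e}$. This proves (A).

For (C), write $r=y_0^k$ and choose $y\equiv y_0\bmod q$ in $(X^\tau,X^\tau+q]$. Since $q\leq X^\tau$, we have $X<y^k\leq X+k2^{k-1}qX^{1-\tau}$. This is enough for large $X$.

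For (B), put $\ell=J(J+2)$. Given a word as in (B), set
\[(u,v)=(q_{n-\ell},q_{n-\ell+1}),\qquad\xi=(a_{n-\ell+2},\ldots,a_n).\]
Let $p_i(\xi)$, $q_i(\xi)$ be the numerators and denominators of $\xi$. The recursion gives
\[q_{n-\ell+i}=L_i(u,v),\quad\text{where}\quad L_i(u,v)=p_{i-1}(\xi)u+q_{i-1}(\xi)v\quad(0\leq i\leq\ell).\]
In particular $q(\xi)\leq q_n/v\leq X^\epsilon$, so there are at most $2X^{2\epsilon}$ choices of $\xi$. By \eqref{mirror}, at most two words give the same triple $(\xi,u,v)$. It therefore suffices to fix $\xi$ and to show that there are $O(X^\epsilon)$ choices of the coprime pair $(u,v)$, uniformly in $\xi$.

The forms $L_0,\ldots,L_\ell$ are pairwise non-proportional, because the convergents of $\xi$ are distinct. So any two of their values determine $(u,v)$. Hence there are only $O(X^{2/J})$ pairs for which two of the values are high powers.

For each remaining pair, at least $\ell$ of the values are powers with exponent in $[k,J]$. By the pigeonhole principle there are $e\in[k,J]$ and a set $I$ of $J+2$ indices such that
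\[L_i(u,v)=y_i^e,\qquad y_i\in\mathbb N,\quad y_i\leq X\qquad(i\in I).\]
Fix one of the boundedly many choices of $e$ and $I$. The linear relations $\sum_{i\in I}\lambda_iL_i=0$ form a space of dimension $J$. The point $(y_i)_{i\in I}$ lies on the subscheme $Z$ of $\mathbb P^{J+1}_{\mathbb Q}$ defined by the corresponding equations
\[\sum_{i\in I}\lambda_iy_i^e=0.\]

We claim that $Z$ is an integral curve of degree $e^J$. At a complex point of $Z$, the vector $(y_i^e)$ equals $(L_i(z))$ for some non-zero $z\in\mathbb C^2$. So at most one coordinate $y_i$ vanishes. If the gradient of $\sum\lambda_iy_i^e$ vanishes at this point, then at most one $\lambda_i$ is non-zero, and the relation $\sum\lambda_iL_i=0$ forces $\lambda=0$. Thus the Jacobian matrix has rank $J$ everywhere, and $Z$ is a smooth complete intersection of dimension one. A complete intersection of positive dimension is connected, and the claim follows.

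By \eqref{curve}, $Z$ has $O(X^{2/e^J})=O(X^\epsilon)$ rational points of height at most $X$, with a constant independent of $\xi$. Each point determines the ratio $u/v$, and hence the coprime pair $(u,v)$. This proves (B).
\end{proof}

\begin{lemma}\label{random}
The random set of exponent $\tau\in(0,1)$ almost surely satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{lemma}

\begin{proof}
It is enough to consider rational $\epsilon$ and integer $X$.

The quantity counted in (A) is a sum of independent indicators, with mean at most $1+X^\tau/(\tau q)$. By Chernoff's inequality, for large $X$ it exceeds $X^\epsilon(1+X^\tau/q)$ with probability at most $2^{-X^\epsilon}$. The progression in (C) has at least $X^{1-\tau+\epsilon}-1$ terms, all at most $2X$. For large $X$ it therefore misses $S$ with probability at most $\exp(-X^\epsilon/4)$. For each $X$ there are at most $X^2$ pairs $(r\bmod q,\ q)$ with $q\leq X$. So (A) and (C) follow from the Borel--Cantelli lemma.

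For (B) take $\ell\geq6/(1-\tau)$. There are at most $8X^2$ words with $X<q_n\leq2X$. If such a word satisfies $q_n\leq q_{n-\ell}^{1+\epsilon}$, then $q_{n-\ell},\ldots,q_n$ are distinct and exceed $X^{1/2}$. They all belong to $S$ with probability at most $X^{-3}$. Summing over $X=2^j$, we see that the expected number of words in (B), with no bound on $q_n$, is finite.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Since $D(S)$ increases with $S$, Lemmas~\ref{powers} and \ref{random} allow us to assume (A) and (B) for the upper bounds, and (C) for the lower bounds. Put $g(b)=h(b)/(1+b)$. On $(1/\tau,\infty)$ the derivative of $g$ has the sign of $2b-\tau b^2-\tau$. So $g$ attains its maximum at $b_*=(1+\sqrt{1-\tau^2})/\tau$, and
\begin{equation}\label{max}
g(b_*)=\frac{\tau}{2b_*}=\frac{1-\sqrt{1-\tau^2}}2.
\end{equation}

We first show that
\begin{equation}\label{slow}
\dim_H\{x\in D(S)\colon x\text{ is not fast}\}=0.
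\end{equation}
Let $\epsilon\in(0,1)$, and let $\ell$ be as in (B). If $x\in D(S)$ is not fast, then $q_n\leq q_{n-\ell}^{1+\epsilon}$ for infinitely many $n$. So infinitely many prefixes of $x$ are words of the kind counted in (B). By \eqref{length}, the sum of $|I(\omega)|^{2\epsilon}$ over all such words converges. The set in \eqref{slow} thus has dimension at most $2\epsilon$, and \eqref{slow} follows.

If $x$ is fast with constant $M\geq2$, then the sums $\Sigma_n=\log(q_1\cdots q_n)$ satisfy $\Sigma_{n-1}\leq(1-1/M)\Sigma_n$. So they grow exponentially. Under the hypothesis of (b) we have $\Sigma_n\leq e^{o(n)}$. Hence (b) follows from \eqref{slow}.

The upper bound in (a) follows from \eqref{slow} and Lemma~\ref{upper}, with $b_1=b$ and $b_2=\max\{b,1/\tau\}$. For the whole of $D(S)$, let $\epsilon\in(0,1)$. Cover $[1,\infty]$ by $[1/\epsilon,\infty]$ and finitely many intervals $[b_1,b_1+\epsilon]$. By Lemma~\ref{upper}, the fast points with $\beta(x)$ in the first interval form a set of dimension at most $\epsilon$. Each of the other intervals contributes at most $(1+\epsilon)g(b_1+\epsilon)$. Letting $\epsilon\to0$ and using \eqref{slow}, we obtain $\dim_HD(S)\leq g(b_*)$.

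It remains to prove the lower bound in (a) for $b>1/\tau$. By \eqref{max}, the case $b=b_*$ then gives the lower bound for $D(S)$. Choose $\epsilon>0$ with
\[\kappa=(\tau-\epsilon)b-1>0.\]
Take a large $N\in S$, and put
\[N_n=N^{b^{n-1}},\qquad\Delta_n=2N_n(2N_{n+1})^{1-\tau+\epsilon},\qquad m_n=\Big\lfloor\frac{N_{n+1}}{2\Delta_n}\Big\rfloor\asymp N_n^\kappa.\]
Since $N$ is large, we have $m_n\geq2$, $\Delta_n\geq4N_n$ and $2N_n\leq N_{n+1}^{\tau-\epsilon}$ for all $n$.

We construct families $\Omega_n$ of words of length $n$, with all denominators in $S$ and with $q_n\in[N_n,2N_n]$. Let $\Omega_1$ consist of the word $(N)$. Given $\omega\in\Omega_n$ and $0\leq i<m_n$, condition (C) provides a child of $\omega$ in
\[S\cap\big(N_{n+1}+2i\Delta_n,\ N_{n+1}+(2i+1)\Delta_n\big].\]
Choose one child for each $\omega$ and $i$, and let $\Omega_{n+1}$ be the family so obtained.

Two chosen children of $\omega$, with last denominators $m<m'$, satisfy $m'-m\geq\Delta_n\geq2q(\omega)$. By \eqref{position}, the distance between their cylinders is at least
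\[\frac1{q(\omega)}\Big(\frac1{m+q(\omega)}-\frac1{m'}\Big)\geq\frac{\Delta_n}{16N_nN_{n+1}^2}=:\rho_n.\]
The sequence $\rho_n$ is decreasing, and $m_n\rho_n\asymp N_n^{-1-b}$. Set
\[\Lambda=\bigcap_{n=1}^\infty\bigcup_{\omega\in\Omega_n}I(\omega).\]
Every $x\in\Lambda$ belongs to $D(S)$ and satisfies $\beta(x)=b$. At stage $n$ each interval is replaced by $m_n$ intervals with gaps at least $\rho_n$. The mass distribution principle, in the form \cite[Example~4.6]{Fal}, gives
\[\dim_H\Lambda\geq\liminf_{n\to\infty}\frac{\log(m_1\cdots m_{n-1})}{-\log(m_n\rho_n)}=\frac{\kappa}{(b-1)(b+1)}.\]
Letting $\epsilon\to0$ finishes the proof. \qed

\section{Chains of primes}

A {\it prime word} is a word whose denominators $q_1,\ldots,q_n$ are all prime. It has $a_1=q_1\geq2$. So by \eqref{mirror} it is determined by the pair $(r(\omega),q(\omega))$, and $0<r(\omega)<q(\omega)$. In the rest of the paper $p$ and $q$ denote primes.

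We use three classical estimates. The first is the large sieve of Bombieri and Davenport \cite[Th\'eor\`eme~8]{Bom74}, which we state for prime moduli. If $X\in\mathbb N$, and $z_m=0$ whenever $m$ has a prime factor at most $Q_0$, then
\begin{equation}\label{BD}
\sum_{q\leq Q_0}\log\frac{Q_0}{q}\sum_{\substack{\chi\bmod q\\ \chi\neq\chi_0}}\Big|\sum_{X<m\leq2X}z_m\chi(m)\Big|^2\leq(X+Q_0^2)\sum_{X<m\leq2X}|z_m|^2.
\end{equation}
For the other two, let $\pi(t;q,r)$ count the primes $p\leq t$ with $p\equiv r\bmod q$, and put
\[E(t,q)=\max_{0<r<q}\Big|\pi(t;q,r)-\frac{\pi(t)}{q-1}\Big|.\]
The Brun--Titchmarsh inequality \cite[Theorem~6.6]{IwaKow04} gives
\begin{equation}\label{BT}
\pi(t;q,r)+E(t,q)\ll\frac{t}{q\log t}\qquad(t\geq q^2).
\end{equation}
The Bombieri--Vinogradov theorem \cite[Theorem~17.1]{IwaKow04} gives, for all fixed $A,\theta>0$,
\begin{equation}\label{BV}
\sum_{q\leq2X}E(t,q)\ll\frac{t}{(\log t)^{A}}\qquad(X\geq2,\ t\geq X^{2+\theta}).
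\end{equation}

The following lemma says that a family of large weight has its fair share of children in any dense set of primes.

\begin{lemma}\label{mixing}
Let $X\geq9$ be an integer, let $U\subset\mathcal P\cap(X,2X]$, and put $\alpha=\sum_{p\in U}1/p$. Let $\mathcal W$ be a family of prime words with $q(\omega)\leq Q\leq\sqrt{2X}$, and let $\mathcal W(U)$ be the family of their children in $U$. Then
\[\alpha w(\mathcal W)-\mathcal E\leq w(\mathcal W(U))\leq2\alpha w(\mathcal W)+\mathcal E,
\quad\text{where}\quad\mathcal E=5\Big(\frac{\alpha w(\mathcal W)}{\log(3\sqrt X/Q)}\Big)^{1/2}.\]
\end{lemma}

\begin{proof}
For $q\leq Q$ and $0<r<q$ put
\[d(q,r)=\sum_{\substack{p\in U\\ p\equiv r\bmod q}}\frac1p-\frac{\alpha}{q-1}.\]
Apply \eqref{BD} with $Q_0=3\sqrt X$, taking $z_m=1/m$ for $m\in U$ and $z_m=0$ otherwise. By the orthogonality of characters,
\[\sum_{q\leq Q}(q-1)\sum_{0<r<q}d(q,r)^2\leq\frac{10\alpha}{\log(3\sqrt X/Q)}.\]
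On the other hand,
\[w(\mathcal W(U))=\alpha\sum_{\omega\in\mathcal W}\frac1{q(\omega)-1}+\sum_{\omega\in\mathcal W}d(q(\omega),r(\omega)).\]
The first sum lies between $w(\mathcal W)$ and $2w(\mathcal W)$. The pairs $(q(\omega),r(\omega))$ are distinct, so the Cauchy--Schwarz inequality bounds the absolute value of the second sum by $\mathcal E$.
\end{proof}

The lower bound in Lemma~\ref{mixing} is empty when $w(\mathcal W)$ is small. For the full set of primes we can also treat that range. Fix $2\leq b<c$ and put $\gamma=\log(c/b)$. For a family $\mathcal W$ of prime words, let $\mathcal W'$ be the family of all children of words $\omega\in\mathcal W$ in $\mathcal P\cap[q(\omega)^b,q(\omega)^c]$.

\begin{lemma}\label{growth}
For every $\epsilon\in(0,1)$ and all sufficiently large $N$ the following holds. Let $\mathcal T_1$ be a family of prime words with $w(\mathcal T_1)\leq1$, whose last denominators are distinct and exceed $N$. Define $\mathcal T_{n+1}=\mathcal T_n'$. Then
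\[|w(\mathcal W')-\gamma w(\mathcal W)|\leq\epsilon w(\mathcal W)+\epsilon^n\qquad\text{for all }n\in\mathbb N\text{ and }\mathcal W\subset\mathcal T_n.\]
\end{lemma}

\begin{proof}
For $0<r<q$, let $s(q,r)$ be the sum of $1/p$ over the primes $p\equiv r\bmod q$ in $[q^b,q^c]$. Partial summation, Mertens' theorem and \eqref{BT} give
\begin{equation}\label{partial}
s(q,r)=\frac\gamma q+O\Big(\frac1{q\log q}+\int_{q^b}^{q^c}\frac{E(t,q)}{t^2}\,dt\Big).
\end{equation}
In particular $s(q,r)\leq C/q$ for a constant $C\geq\max\{1,\gamma\}$. Hence $w(\mathcal T_n)\leq C^n$.

Call $q$ {\it bad} if $|s(q,r)-\gamma/q|>\epsilon/q$ for some $r$ with $0<r<q$. By \eqref{BT}, the range $t\leq q^{2+\theta}$ contributes $O(\theta/q)$ to the integral in \eqref{partial}, with an absolute constant. Fix $\theta>0$ small in terms of $\epsilon$. Then, for large $X$, every bad $q\in(X,2X]$ satisfies
\[\frac1q\ll\int_{X^{2+\theta}}^\infty\frac{E(t,q)}{t^2}\,dt.\]
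Let $\alpha_X$ be the sum of $1/q$ over the bad primes in $(X,2X]$. By \eqref{BV}, for every $A>0$ we have
\[\alpha_X\ll(\log X)^{-2A-2}.\]

Let $\mathcal B_n$ be the family of words in $\mathcal T_n$ whose last denominator is bad. The last denominators in $\mathcal T_n$ exceed $N_n=N^{b^{n-1}}$. We claim that
\begin{equation}\label{bad}
w(\mathcal B_n)\ll C^n\sum_{X=2^j\geq N_n/2}\alpha_X^{1/2}\ll C^n(b^{n-1}\log N)^{-A}.
\end{equation}
For $n=1$ this holds because the last denominators are distinct. For $n\geq2$, a word of $\mathcal T_n$ with last denominator in $(X,2X]$ is a child of a word $\omega\in\mathcal T_{n-1}$ with $q(\omega)\leq\sqrt{2X}$. So \eqref{bad} follows from the upper bound in Lemma~\ref{mixing}, with $Q=\sqrt{2X}$ and with $U$ the set of bad primes in $(X,2X]$.

Choose $A$ with $Cb^{-A}\leq\epsilon$. For large $N$, \eqref{bad} then gives $Cw(\mathcal B_n)\leq\epsilon^n$ for all $n$. Finally,
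\[|w(\mathcal W')-\gamma w(\mathcal W)|\leq\sum_{\omega\in\mathcal W}\Big|s(q(\omega),r(\omega))-\frac{\gamma}{q(\omega)}\Big|\leq\epsilon w(\mathcal W)+Cw(\mathcal B_n).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{prime}}

Every point of $D_b(\mathcal P)$ is fast. So Lemma~\ref{upper}, with $\tau=1$ and $b_2=\infty$, gives
\begin{equation}\label{tail}
\dim_H\{x\in D_b(\mathcal P)\colon\beta(x)\geq b_1\}\leq\frac1{1+b_1}\qquad(b_1\geq1).
\end{equation}

The two lower bounds follow the same plan. We build a finitely branching tree of words, and let $K$ be the set of $x\in\mathbb I$ all of whose prefixes are in the tree. If $\dim_HK$ were too small, Lemma~\ref{cover} would give a family $\mathcal R$ of small weight containing a prefix of every point of $K$. Say that a word of the tree {\it survives} if none of its initial segments, including itself, is in $\mathcal R$. We show that infinitely many words survive. K\H{o}nig's lemma then yields a point of $K$ with no prefix in $\mathcal R$, which is a contradiction.

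\medskip
\noindent{\it Proof of (a).} The upper bound is \eqref{tail} with $b_1=b$. For the lower bound, let $b<c\leq2b$, $\gamma=\log(c/b)$ and $\epsilon=\gamma/100$. Take $N$ large, and let $\mathcal T_1$ consist of the words $(q)$ with $q\in\mathcal P\cap(N,N^2]$. By Mertens' theorem, $1/2\leq w(\mathcal T_1)\leq1$. Our tree is the union of the families $\mathcal T_n$ of Lemma~\ref{growth}. Then $K\subset D_b(\mathcal P)$, and $K$ satisfies the growth condition of Lemma~\ref{cover} with $Y_0=N^2$.

Suppose $\dim_HK<1/(1+c)$. Taking $\delta$ small enough in Lemma~\ref{cover}, we obtain $\mathcal R$ with
\[w(\mathcal R\cap\mathcal T_n)\leq\delta N^{-\eta b^{n-1}}\leq\epsilon^n\qquad\text{for all }n.\]
Let $F_n$ be the weight of the surviving words in $\mathcal T_n$. Then $F_1\geq1/4$, and Lemma~\ref{growth} gives
\[F_{n+1}\geq(\gamma-\epsilon)F_n-\epsilon^n-\epsilon^{n+1}\geq99\epsilon F_n-2\epsilon^n.\]
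By induction $F_n\geq\epsilon^{n-1}/4>0$ for all $n$. So infinitely many words survive, a contradiction. Hence $\dim_HD_b(\mathcal P)\geq1/(1+c)$, and we let $c\to b$.

\medskip
\noindent{\it Proof of (b).} The sets $D_b(S)$ decrease with $b$ and the asserted bound is continuous in $b$, so we may assume $b>2$. Let $c>be^{1/\sigma}$, and choose $\theta>0$ with $\sigma\log(c/b)>1+\theta$. Put
\[S_j=S\cap(2^j,2^{j+1}],\qquad\alpha_j=\sum_{p\in S_j}\frac1p,\qquad I_j=\Big\{i\in\mathbb N\colon\frac{j+1}c\leq i\leq\frac jb-1\Big\}.\]
If $i\in I_j$, $q\in S_i$ and $p\in S_j$, then $q^b\leq2^j<p\leq q^c$. By partial summation and the density assumption, for all large $j$ we have
\begin{equation}\label{window}
\sum_{i\in I_j}\alpha_i\geq1+\theta,\qquad\sum_{i\in I_j}\frac1i\leq\log c.
\end{equation}

Let $L\geq1$ and $j\geq4$. Suppose $\mathcal W$ is a family of prime words with $q(\omega)\leq2^{j/b}$ and $w(\mathcal W)\geq L$. Apply Lemma~\ref{mixing} to a subfamily of weight in $[L,L+1]$, with $X=2^j$ and $Q=2^{j/b}$. Since $\alpha_j\ll1/j$ and $b>2$, we obtain
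\begin{equation}\label{step}
w(\mathcal W(S_j))\geq L\alpha_j-\frac{C\sqrt L}{j},
\end{equation}
where $C$ depends only on $b$. Fix $L$ so large that $\theta L\geq C\sqrt L\log c+1$.

Since $\sum_{q\in S}1/q=\infty$, there is a finite family $\mathcal W_0$ of words $(q)$, $q\in S$, with $w(\mathcal W_0)\geq L+1$. Fix $j_0\geq4$ such that these primes are at most $2^{j_0/b}$ and \eqref{window} holds for $j\geq j_0$. Our tree is the smallest family of words such that:
\begin{itemize}
\item it contains $\mathcal W_0$, and it contains $\mathcal W_0(S_j)$ for $j_0\leq j\leq cj_0$;
\item if it contains $\omega$ with $q(\omega)\in S_i$, and $i\in I_j$, then it contains the children of $\omega$ in $S_j$.
\end{itemize}
Then $K\subset D_b(S)$, and $K$ satisfies the growth condition of Lemma~\ref{cover} with $Y_0=2^{cj_0+1}$.

Suppose $\dim_HK<1/(1+c)$, and take $\mathcal R$ from Lemma~\ref{cover} with $w(\mathcal R)\leq1$. Among the words with last denominator in $S_j$, let $F_j$ be the weight of the surviving ones, and let $R_j$ be the weight of those in $\mathcal R$. We claim that
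\begin{equation}\label{induct}
F_j\geq L\alpha_j-\frac{C\sqrt L}{j}-R_j\qquad\text{for all }j\geq j_0.
\end{equation}
The surviving words in $\mathcal W_0$ have weight at least $L$. So \eqref{step} gives \eqref{induct} for $j\leq cj_0$. Now let $j>cj_0$, and assume \eqref{induct} for the indices in $[j_0,j)$. These include all of $I_j$, so \eqref{window} gives
\begin{equation}\label{sustain}
\sum_{i\in I_j}F_i\geq(1+\theta)L-C\sqrt L\log c-1\geq L.
\end{equation}
Applying \eqref{step} to the surviving words counted in \eqref{sustain}, we obtain \eqref{induct} for $j$.

Thus \eqref{sustain} holds for every $j>cj_0$. So infinitely many words survive, a contradiction. Hence $\dim_HD_b(S)\geq1/(1+c)$, and we let $c\to be^{1/\sigma}$.

\medskip
\noindent{\it Proof of (c).} Let $S^*$ contain each prime independently with probability $\sigma$. Almost surely $S^*$ has relative density $\sigma$. We will delete from $S^*$ a set of relative density zero, so that every remaining point satisfies $\beta(x)\geq be^{1/\sigma}$.

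Fix a rational $c\in(b,be^{1/\sigma})$ and put $\gamma=\log(c/b)$. Choose $\epsilon\in(0,1)$ with $\sigma(\gamma+2\epsilon)<1$, and let $N$ be as in Lemma~\ref{growth}. Fix a prime word $\omega_0$ with $q(\omega_0)>N$, and let $\mathcal T_1=\{\omega_0\}$. Lemma~\ref{growth} and induction give $w(\mathcal T_n)\leq(\gamma+2\epsilon)^{n-1}$.

Let $\mathcal U$ be the family of words in $\bigcup_n\mathcal T_n$ all of whose denominators lie in $S^*$. A word in $\mathcal T_n$ belongs to $\mathcal U$ with probability at most $\sigma^n$. So $w(\mathcal U)$ has finite expectation, and is almost surely finite. There are countably many pairs $(c,\omega_0)$. We may therefore fix $S^*$, of relative density $\sigma$, such that $w(\mathcal U)<\infty$ for all of them.

Let $U(c,\omega_0)$ be the set of last denominators of the words in $\mathcal U$. For large $X$, each of its elements in $(X,2X]$ comes from a child of some $\omega\in\mathcal U$ with $X^{1/c}<q(\omega)\leq\sqrt{2X}$. By \eqref{BT},
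\[\#\big(U(c,\omega_0)\cap(X,2X]\big)\ll\frac{X}{\log X}\sum_{\substack{\omega\in\mathcal U\\ q(\omega)>X^{1/c}}}\frac1{q(\omega)}=o\Big(\frac X{\log X}\Big).\]
So each $U(c,\omega_0)$ has relative density zero. Enumerate these sets as $U_1,U_2,\ldots$. Choose $X_i$ increasing to infinity so that $U_1\cup\cdots\cup U_i$ has at most $\pi(X)/i$ elements up to $X$ whenever $X\geq X_i$. Then
\[S=S^*\setminus\bigcup_{i=1}^\infty\big(U_i\cap(X_i,\infty)\big)\]
has relative density $\sigma$, and it meets each $U_i$ in a finite set.

Suppose $x\in D_b(S)$ has $\beta(x)<be^{1/\sigma}$. Choose a rational $c$ strictly between these two numbers, and let $\omega_0$ be a sufficiently long prefix of $x$. All longer prefixes of $x$ then belong to the corresponding family $\mathcal U$. So $S\cap U(c,\omega_0)$ is infinite, which is impossible. Therefore $\beta(x)\geq be^{1/\sigma}$ for every $x\in D_b(S)$, and \eqref{tail} gives
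\[\dim_HD_b(S)\leq\frac1{1+be^{1/\sigma}}.\]
The reverse inequality is (b). \qed

\end{document}
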